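\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}

\newcommand{\Heis}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tM}{\tilde M}
\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Eu}{E^u}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\Ecu}{E^{cu}}
\newcommand{\Ws}{\mathcal{W}^s}
\newcommand{\Wu}{\mathcal{W}^u}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem*{notation}{\bf Notation}
\numberwithin{equation}{section}

\title[Dynamical coherence in 3-nilmanifolds]{A short proof of dynamical coherence in 3-dimensional nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

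\begin{document}

\begin{abstract}
Hammerlindl and Potrie proved that pointwise partially hyperbolic
diffeomorphisms of non-toral 3-nilmanifolds and their finite quotients are
dynamically coherent. We give a short proof which needs no classification of
foliations. Curves transverse to the center-stable bundle define a partial
order on the universal cover. One coordinate of the Franks semiconjugacy is
increasing for this order, and its level sets are the center-stable leaves.
We also recover the leaf conjugacy to an automorphism and the uniqueness of the
foliations.
\end{abstract}

\maketitle

\section{Introduction}\label{SectionIntroduction}

A $C^1$ diffeomorphism $f$ of a closed 3-manifold $M$ is (\emph{pointwise})
\emph{partially hyperbolic} if $Df$ preserves a continuous splitting into line
bundles
\[
    TM = \Es \oplus \Ec \oplus \Eu
\]
and there is a Riemannian metric for which
\[
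    \|Df v^s\| < \|Df v^c\| < \|Df v^u\| \quad \text{and} \quad
    \|Df v^s\| < 1 < \|Df v^u\|
\]
whenever $v^s, v^c, v^u$ are unit vectors of the three bundles based at the same
point. The bundles $\Es$ and $\Eu$ are uniquely integrable \cite{HPS}, with
foliations $\Ws$ and $\Wu$. One calls $f$ \emph{dynamically coherent} when
$\Ecs = \Es \oplus \Ec$ and $\Ecu = \Ec \oplus \Eu$ are also tangent to
$f$-invariant foliations.

If the inequalities hold for vectors based at different points as well, $f$ is
\emph{absolutely} partially hyperbolic. Under this stronger hypothesis,
coherence was established on $\TT^3$ by Brin, Burago, and Ivanov \cite{BBI2},
and on the other 3-nilmanifolds by Hammerlindl \cite{HNil} and Parwani
\cite{Pw}. In the pointwise setting it can fail on $\TT^3$, by an example of
Hertz, Hertz, and Ures \cite{HHU}. Hammerlindl and Potrie discovered that
the other nilmanifolds carry no such example. The purpose of this paper is to
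give a simpler proof of their theorem \cite[Theorem 1.1]{HP}.

\begin{thm} \label{alldyn}
    Let $M$ be a closed 3-manifold which has virtually nilpotent fundamental
    group and is not finitely covered by $\TT^3$. Then all partially
    hyperbolic diffeomorphisms of $M$ are dynamically coherent.
\end{thm}

We also prove the two refinements of this result given in
\cite[Theorems 1.2 and 1.6]{HP}. They concern the non-toral 3-nilmanifolds,
that is, the non-trivial oriented circle bundles over $\TT^2$.

\begin{thm} \label{nildyn}
    Let $f$ be a partially hyperbolic diffeomorphism of a non-toral
    3-nilmanifold $M$. Each of $\Ecs$, $\Ecu$, and $\Ec$ is tangent to exactly
    one foliation, and these foliations are $f$-invariant. The center leaves
    are the fibers of a circle bundle $M \to \TT^2$.
\end{thm}

Here uniqueness holds among all foliations, whereas \cite{HP} states it for
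invariant ones. For the next statement, the \emph{algebraic part} of $f$ is a
nilmanifold automorphism $\Phi$ homotopic to $f$. A \emph{leaf conjugacy} is a
homeomorphism $\psi$ which takes each center leaf $L$ of $f$ to a center leaf of
$\Phi$ and satisfies $\psi f(L) = \Phi \psi(L)$.

\begin{thm} \label{nilconj}
    In the setting of Theorem \ref{nildyn}, there is a leaf conjugacy from $f$
    to its algebraic part.
\end{thm}

The paper \cite{HP} has a separate classification theorem for $\TT^3$, which is
not treated here.

The proof of Theorem \ref{alldyn} in \cite{HP}, which is also the one outlined
in the survey \cite{HPsurvey}, starts from the invariant branching foliations of
Burago and Ivanov \cite{BI}. It locates their leaves by classifying the Reebless
$C^0$ foliations of a nilmanifold up to bounded distance. It then adapts the
estimates of \cite{HNil} to obtain a global product structure, and uses this to
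rule out branching.

We use none of these three steps. From \cite{BI} we take a single consequence,
which the earlier proof also needs and which holds on every 3-manifold, whether
or not $f$ is coherent: no contractible loop is transverse to $\Ecs$. The
positively transverse loops through a point therefore give a subsemigroup of
$\pi_1(M)$ which misses the identity. In the Heisenberg group such a semigroup
projects into a half-plane, and iterating $f$ turns this coarse information into
an exact monotonicity property of the semiconjugacy. Apart from standard facts,
the only other result quoted is Parwani's reduction to circle bundles, which
plays the same role as in \cite{HP}.

Several of the tools are known, though we include their proofs. The comparison
of length with volume is due to Brin, Burago, and Ivanov \cite{BBI1,BBI2}, and
was carried to nilmanifolds in \cite{HHUnil,Pw,HNil}. The semiconjugacy is that
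of Franks \cite{Franks}; in \cite{HNil} it is used to build the leaf conjugacy
once coherence is known. Studying the boundary of the set reached by positive
transversals goes back to Novikov \cite{Novikov} and Sullivan \cite{Sullivan};
see \cite[Appendix B]{Massoni} for continuous plane fields. The lemma on
semigroups is a special case of results in \cite{Shafrir,BCM}, and the
commutator computation behind it is applied to total orders in
\cite[Appendix A]{HP}. The contribution of this paper is to combine these into
a direct proof of monotonicity (Proposition \ref{monotone}) and to derive
the theorems from it.

Section \ref{SectionTransverse} introduces the order, and section
\ref{SectionNil} proves Theorem \ref{alldyn}, with the lemma on semigroups left
to the appendix. Section \ref{SectionCenter} proves the other two theorems.

\begin{notation}
    Manifolds are connected. Foliations are $C^0$ with $C^1$ leaves tangent to a
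    continuous distribution. Curves have non-vanishing derivative, and arcs are
    compact and not reduced to a point. Lifts of $f$, of the bundles, and of the
    foliations to the universal cover keep their names. Statements about $\Eu$
    and $\Ecs$ have counterparts for $\Es$ and $\Ecu$, obtained by considering
    $f\inv$.
\end{notation}

\section{Transverse curves}\label{SectionTransverse}

In this section, $f$ is a partially hyperbolic diffeomorphism of any closed
3-manifold $M$, and the universal cover $\tM$ has any metric lifted from $M$.

\begin{thm}[Burago--Ivanov \cite{BI}] \label{noloop}
    No closed $C^1$ curve in $\tM$ is everywhere transverse to $\Ecs$.
\end{thm}

To be precise about the source, pass to a finite cover and an iterate so that
the bundles have invariant orientations; this does not affect the statement.
By \cite[Theorems 4.1 and 7.2, and Section 2]{BI}, for each small $\eps>0$ there
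is a foliation without Reeb components whose tangent planes are within angle
$\eps$ of $\Ecs$. A closed curve transverse to $\Ecs$ is transverse to this
foliation when $\eps$ is small, and so it is not null-homotopic, by Novikov's
theorem \cite{Novikov,Solodov}.

Orient $\Eu$ on $\tM$. Call a piecewise $C^1$ path \emph{positive} if all of its
one-sided derivatives have positive $\Eu$ component, and write $p \prec q$ if
there is a positive path from $p$ to $q$. This relation is transitive. It is
open in $\tM \times \tM$, since the ends of a positive path may be perturbed. As
the corners of a positive loop can be rounded, Theorem \ref{noloop} says that
$p \prec p$ never holds.

\begin{lemma} \label{apart}
    There is $\delta > 0$ such that the endpoints of any unstable arc in $\tM$
    of length at least one are at distance at least $\delta$.
\end{lemma}

\begin{proof}
    Let $p^+$ be the point at distance $1/2$ from $p$ in the positive direction
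    along $\Wu(p)$. The set $\{(p,q) : q \prec p^+\}$ is an open neighborhood
    of the diagonal. It is invariant under the deck transformations which
    preserve the orientation of $\Eu$, and these act cocompactly on $\tM$.
    Hence it contains all pairs with $d(p,q) < \delta$, for some $\delta>0$.
    If a positive unstable arc of length at least one joined such a $p$ to $q$,
    we would have $q \prec p^+ \prec q$.
\end{proof}

Borrowing a term from relativity \cite{Penrose}, call an open set
$V \subset \tM$ a \emph{future set} if $p \in V$ and $p \prec q$ imply
$q \in V$. The next lemma is our only source of surfaces tangent to $\Ecs$.

\begin{lemma} \label{boundary}
    The boundary of a future set, if non-empty, is a properly embedded $C^1$
    surface tangent to $\Ecs$, possibly disconnected. It is a union of stable
    leaves.
\end{lemma}

\begin{proof}
    Since $\prec$ is open,
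    \begin{equation} \label{closure}
        p \in \overline V \text{ and } p \prec q
        \quad \Rightarrow \quad q \in V.
    \end{equation}
    In particular, no positive path joins two points of $\partial V$.

    Centered at $p \in \partial V$, take smooth coordinates
    $(w,t) \in \RR^2 \times \RR$, with $|w| \le 1$ and $|t| \le 1$, in which
    $\partial_t$ is positive and $\Ecs$ is the kernel of $dt - a \cdot dw$ for
    a continuous $\RR^2$-valued function $a$ with $|a| < 1$.
    Straight segments show that $(w,-1) \prec p \prec (w,1)$. By
    \eqref{closure}, $(w,1) \in V$ and $(w,-1) \notin \overline V$. The
    vertical segment over $w$ therefore meets $\partial V$ and, being positive,
    does so in a single point $(w,g(w))$.

    The chord between two points of the graph of $g$ is positive in neither
    direction. By the intermediate value theorem, it contains a point $m$ with
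    \[
        g(w') - g(w) = a(m) \cdot (w' - w).
    \]
    This shows first that $g$ is Lipschitz and then, letting $w' \to w$, that
    $g$ is differentiable with gradient $a(w,g(w))$. So the graph is $C^1$ and
    tangent to $\Ecs$.

    By Peano's theorem, through each point of $\partial V$ there passes a curve
    in $\partial V$ tangent to $\Es$. As $\Es$ is uniquely integrable,
    $\partial V$ meets each stable leaf in a set which is open and closed in
    the leaf.
\end{proof}

\section{Non-toral nilmanifolds}\label{SectionNil}

We regard the Heisenberg group $\Heis$ as $\RR^3$ with the product
\[
    (x,y,z)(x',y',z') = (x+x',\ y+y',\ z+z'+xy'),
\]
and write $1$ for its identity. The projection $P(x,y,z) = (x,y)$ is a
homomorphism, and
\begin{equation} \label{commutator}
    \alpha \beta \alpha\inv \beta\inv = \big(0,\,0,\,\det(P\alpha, P\beta)\big).
\end{equation}
Use the left-invariant metric $dx^2 + dy^2 + (dz - x\,dy)^2$. Then $P$ is
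1-Lipschitz and $d(1,(x,y,z)) \le |x|+|y|+|z|$. The ball of radius $R$ about $1$
lies in the box $|x|,|y| \le R$, $|z| \le R+R^2$, so its volume is at most
polynomial in $R$.

We recall some standard facts; see \cite[Section 2]{HNil}. A non-toral
3-nilmanifold is a quotient $M = \Gamma \backslash \Heis$ by a cocompact
lattice. The image $\Lambda = P(\Gamma)$ is a lattice in $\RR^2$, and
$\Gamma \cap \ker P$ is generated by a central element $\tau = (0,0,z_0)$ with
$z_0>0$. If $f$ is a lift to $\Heis$ of a diffeomorphism of $M$, there is an
automorphism $\Phi$ of $\Heis$, the algebraic part, with $\Phi(\Gamma)=\Gamma$
and $f(\gamma p) = \Phi(\gamma) f(p)$ for $\gamma \in \Gamma$. Every
automorphism has the form
\[
    \Phi(v,z) = \big(Av,\ (\det A) z + Q(v)\big), \qquad v \in \RR^2,
\]
with $Q$ a polynomial of degree at most two, and every invertible matrix $A$
occurs for some automorphism. For the algebraic part, $A\Lambda = \Lambda$ and
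so $\det A = \pm 1$.

The following algebraic fact is proved in Appendix \ref{SectionSemigroups}.

\begin{lemma} \label{halfplane}
    If $S \subset \Gamma$ is closed under products and $1 \notin S$, then some
    non-zero linear functional on $\RR^2$ is non-negative on $P(S)$.
\end{lemma}

From now on, $f : \Heis \to \Heis$ is a lift of a partially hyperbolic
diffeomorphism of $M$.

\subsection{The semiconjugacy}

Below, ``polynomially bounded'' means bounded by a polynomial in $n \ge 0$.

\begin{lemma} \label{poly}
    Suppose $J \subset \Heis$ is compact and $\diam P f^n(J)$ is polynomially
    bounded. Then $\diam f^n(J)$ is polynomially bounded, and $J$ is not an
    unstable arc.
\end{lemma}

\begin{proof}
    The map $\kappa(p) = \Phi(p)\inv f(p)$ is $\Gamma$-invariant, hence bounded.
    For $p,q \in J$, the elements $g_n = f^n(p)\inv f^n(q)$ satisfy
    \[
        g_{n+1} = \kappa(f^n p)\inv \, \Phi(g_n) \, \kappa(f^n q).
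    \]
    Thus $|z(g_{n+1})| \le |z(g_n)| + C(1 + |P g_n|^2)$ for a constant $C$.
    All three coordinates of $g_n$ are then polynomially bounded, uniformly in
    $p$ and $q$, which is the first claim.

    If $J$ were an unstable arc, $f^n(J)$ would have exponentially growing
    length. By Lemma \ref{apart}, it would contain the centers of exponentially
    many disjoint balls of radius $\delta/2$. These do not fit in a ball of
    polynomially bounded radius.
\end{proof}

It follows that $A$ is hyperbolic. Otherwise both of its eigenvalues have
modulus one and $\|A^n\| = O(n)$. As $Pf - AP = P\kappa$ is bounded, this gives
$\diam P f^n(J) = O(n^2)$ for every arc $J$, against the lemma.

Changing coordinates by an automorphism of $\Heis$, we assume that
$A(x,y) = (\lambda x, \mu y)$ with $|\lambda| > 1 > |\mu|$. No non-zero vector
of $\Lambda$ lies on a coordinate axis, since its $A$-orbit would accumulate at
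the origin. Define $H = (H^u,H^s) : \Heis \to \RR^2$ by
\[
    H^u = \lim_{n \to \infty} \lambda^{-n}\, x \circ f^n, \qquad
    H^s = \lim_{n \to \infty} \mu^{n}\, y \circ f^{-n}.
\]
Since $Pf - AP$ is bounded, the differences of consecutive terms decay
geometrically in the uniform norm. So $H$ is continuous, $H - P$ is bounded, and
\[
    H f = A H, \qquad H(\gamma p) = P\gamma + H(p) \quad (\gamma \in \Gamma).
\]

\begin{lemma} \label{leaves}
    The function $H^u$ is constant on every stable leaf, non-constant on every
    unstable arc, and unbounded on every unstable leaf. The same holds for
    $H^s$ with ``stable'' and ``unstable'' exchanged.
\end{lemma}

\begin{proof}
    If $q \in \Ws(p)$, then
    $\lambda^n (H^u(p) - H^u(q)) = H^u(f^n p) - H^u(f^n q)$ is bounded for
    $n \ge 0$, so $H^u(p) = H^u(q)$. Likewise, $H^s$ is constant on unstable
    leaves. If $H^u$ were constant on an unstable arc $J$, then $H$ would be
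    constant on each $f^n(J)$ and $\diam Pf^n(J)$ would be bounded,
    contradicting Lemma \ref{poly}.

    By compactness of $M$, there is then $\eta > 0$ such that $H^u$ has
    oscillation at least $\eta$ on each unstable arc of length one. If $L$ is
    an unstable leaf, $f^{-n}(L)$ contains such an arc, and so the oscillation
    on $L$ is at least $|\lambda|^n \eta$ for every $n$.
\end{proof}

\subsection{The orientable case}

Orient the three bundles on $\Heis$. In this subsection, assume that $\Gamma$
and $f$ preserve these orientations and that $\lambda$ and $\mu$ are positive.
In particular, $\Gamma$ and $f$ preserve $\prec$.

\begin{lemma} \label{taut}
    For all $p,q \in \Heis$, there is $\gamma \in \Gamma$ such that
    $\gamma p \prec q$.
\end{lemma}

\begin{proof}
    Fix $p$. The points $q$ for which this holds form a non-empty,
    $\Gamma$-invariant future set $V$. Suppose $V \ne \Heis$, and let $T$ be a
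    component of $\partial V$, with stabilizer $G \subset \Gamma$. By Lemma
    \ref{boundary}, $\partial V$ covers a compact surface in $M$, of which
    $G \backslash T$ is a component. The tangent bundle $\Es \oplus \Ec$ of
    this component is trivial, so it is a torus and $G$ is abelian.

    By \eqref{commutator}, $P(G)$ lies in the line spanned by some non-zero
    $v \in \Lambda$. Let $\xi$ be a linear functional whose kernel is this
    line. Then $\xi \circ H$ is $G$-invariant, and therefore bounded on $T$.
    However, $\xi(0,1) \ne 0$ because $v$ is not on an axis. By Lemma
    \ref{leaves}, $\xi \circ H$ is unbounded on every stable leaf, and $T$
    contains a stable leaf.
\end{proof}

\begin{prop} \label{monotone}
    For one of the two orientations of $\Eu$,
    \[
        p \prec q \quad \Rightarrow \quad H^u(p) < H^u(q).
    \]
\end{prop}

\begin{proof}
    The set $S = \{\gamma \in \Gamma : 1 \prec \gamma\}$ is closed under
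    products, since $1 \prec \alpha \prec \alpha\beta$ for
    $\alpha,\beta \in S$. By Theorem \ref{noloop}, $1 \notin S$. Lemma
    \ref{halfplane} gives a non-zero functional $\xi(x,y) = ax+by$ which is
    non-negative on $P(S)$.

    By Lemma \ref{taut}, each $r \in \Heis$ satisfies
    $\alpha \prec r \prec \beta$ for some $\alpha, \beta \in \Gamma$. The same
    elements serve for all points near $r$. As $M$ is compact, we may
    therefore choose them with $P\alpha$ and $P\beta$ at uniformly bounded
    distance from $H(r)$. Given $p \prec q$, choose $\alpha \prec p$ and
    $q \prec \beta$ in this way. Then $\alpha\inv\beta \in S$, so
    $\xi(P\beta - P\alpha) \ge 0$, and
    \[
        \xi\big(H(q) - H(p)\big) \ge -C
    \]
    for a constant $C$ independent of $p$ and $q$. Applied to
    $f^n(p) \prec f^n(q)$, this reads
    \[
        a \lambda^n \big(H^u(q) - H^u(p)\big) +
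        b \mu^n \big(H^s(q) - H^s(p)\big) \ge -C
        \qquad (n \in \ZZ).
    \]
    Letting $n \to +\infty$ and $n \to -\infty$, we see that both $aH^u$ and
    $bH^s$ are non-decreasing for $\prec$.

    If a non-decreasing function takes the same value at $p$ and $q$, where
    $p \prec q$, then it is constant on the non-empty open set
    $\{r : p \prec r \prec q\}$. Every point lies in such a set with $p$ and
    $q$ on its own unstable leaf, and then $H^s(p) = H^s(q)$. Hence $bH^s$ is
    locally constant, which forces $b = 0$ and $a \ne 0$. By Lemma
    \ref{leaves}, $aH^u$ is not constant on any non-empty open set, so it is
    strictly increasing. If $a<0$, reverse the orientation of $\Eu$.
\end{proof}

\subsection{The general case}

The elements of $\Gamma$ which preserve the orientations of all three bundles
form a $\Phi$-invariant subgroup $\Gamma_0$ of finite index. The assumptions of
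the last subsection hold for $\Gamma_0$ and $f^2$. This replacement changes
neither $H$ nor $\prec$, so Proposition \ref{monotone} holds in general.

\begin{proof}[Proof of dynamical coherence on $\Gamma \backslash \Heis$]
    By Proposition \ref{monotone}, for each $c \in \RR$ the set $\{H^u > c\}$
    is a future set with boundary $\{H^u = c\}$. By Lemma \ref{boundary}, the
    level sets of $H^u$ are $C^1$ surfaces tangent to $\Ecs$. In the
    coordinates used to prove that lemma, $H^u$ is continuous and strictly
    increasing in $t$, so
    \[
        (w,t) \mapsto (w, H^u(w,t))
    \]
    is a foliation chart for these surfaces. As $f$ and $\Gamma$ permute the
    level sets, the foliation descends to an invariant foliation of $M$. In the
    same way, the level sets of $H^s$ give an invariant foliation tangent to
    $\Ecu$.
\end{proof}

\subsection{Finite quotients}

Parwani showed that a closed 3-manifold with virtually nilpotent fundamental
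group which supports a pointwise partially hyperbolic diffeomorphism is finitely
covered by a circle bundle over $\TT^2$ \cite[Corollary 1.11]{Pw}.

\begin{proof}[Proof of Theorem \ref{alldyn}]
    After a further double cover, this bundle is oriented, and by hypothesis it
    is non-trivial. So we may identify $\tM$ with $\Heis$ in such a way that a
    finite-index subgroup $\Gamma$ of $\pi_1(M)$ acts as a lattice. Replace
    $\Gamma$ by the intersection of the finitely many subgroups of the same
    index. It is then characteristic, so a lift $f : \Heis \to \Heis$ descends
    to $\Gamma \backslash \Heis$ and the results above apply. It remains to
    show that all of $\pi_1(M)$ permutes the level sets of $H^u$; the case of
    $H^s$ is symmetric.

    We claim that $H^u(p) = H^u(q)$ if and only if $d(f^n p, f^n q)$ is
    polynomially bounded. Indeed, if the values agree, then
    $|Pf^n p - Pf^n q|$ is bounded for $n \ge 0$ and Lemma \ref{poly} applies to
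    $J = \{p,q\}$. If they differ, $|Pf^n p - Pf^n q|$ grows exponentially.

    The criterion may equally be read in a metric lifted from $M$, since any
    two $\Gamma$-invariant metrics are bi-Lipschitz. For
    $\alpha \in \pi_1(M)$, each $f^n \alpha f^{-n}$ is a deck transformation,
    and so an isometry of that metric. Hence the criterion holds for $(p,q)$
    exactly when it holds for $(\alpha p, \alpha q)$.
\end{proof}

\section{The center foliation}\label{SectionCenter}

We return to $M = \Gamma \backslash \Heis$. By Proposition \ref{monotone}, $H^u$
is strictly monotone on each unstable leaf, and it changes by at least $\eta$
along each arc of length one. It therefore maps the leaf homeomorphically onto
$\RR$. The same is true of $H^s$ on stable leaves. Reparameterizing the leaves,
we get continuous flows $\phi^u$ along $\Wu$ and $\phi^s$ along $\Ws$ with
\[
    H(\phi^u_t p) = H(p) + (t,0), \qquad H(\phi^s_t p) = H(p) + (0,t).
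\]
They commute with $\Gamma$. By compactness, orbit arcs of bounded duration have
bounded length, and their length tends to zero uniformly with the duration.

\subsection{Leaf conjugacy}

The map $(a,b,r) \mapsto \phi^s_b \phi^u_a (r)$ is a homeomorphism from
$\RR^2 \times H\inv(0)$ to $\Heis$ which takes $\{v\} \times H\inv(0)$ to
$H\inv(v)$. Thus the fibers of $H$ are connected. Each is the transverse
intersection of a level set of $H^u$ with one of $H^s$, and so is a properly
embedded $C^1$ curve tangent to $\Ec$. Being $\tau$-invariant, it is a line.
These lines are the leaves of an invariant center foliation. The product
structure also shows that the level sets of $H^u$ and $H^s$ are connected.

We straighten the fibers by averaging, a device due to Fuller \cite{Fuller} and
used for leaf conjugacies in \cite{HTorus}.

\begin{proof}[Proof of Theorem \ref{nilconj}]
    Motion at unit speed along the oriented fibers is a continuous flow, as
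    $\Ec$ and $H$ are continuous. The isometry $\tau$ translates each fiber by
    a non-zero signed length, which varies continuously because the fibers form
    a product. Rescaling the speed on each fiber gives a continuous flow
    $\phi^c$ with $\phi^c_1 = \tau$. It commutes with $\Gamma$, since $\tau$ is
    central.

    Using the group product and then the coordinates of $\Heis = \RR^3$, set
    \[
        \psi_0(p) = p \cdot \big(H(p) - P(p),\, 0\big), \qquad
        \psi(p) = \int_0^1 \psi_0(\phi^c_t p) \, dt.
    \]
    The map $\psi_0$ commutes with $\Gamma$, and $P \psi_0 = H$. As left
    translations are affine, $\psi$ has the same two properties. From
    $\psi_0(\phi^c_{t+1} p) = \psi_0(\phi^c_t p) + (0,0,z_0)$ we obtain
    \[
        \psi(\phi^c_t p) = \psi(p) + (0,0,t z_0).
    \]
    So $\psi$ maps each line $H\inv(v)$ bijectively onto $P\inv(v)$. It
    descends to a continuous bijection of the compact manifold $M$, that is, a
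    homeomorphism.

    In a left-invariant frame, $D\Phi$ is constant with eigenvalues $\mu$,
    $\pm 1$, and $\lambda$. Thus $\Phi$ is partially hyperbolic, with center
    leaves $P\inv(v)$. Both $\psi f$ and $\Phi \psi$ send $H\inv(v)$ onto
    $P\inv(Av)$.
\end{proof}

\subsection{Uniqueness}

The argument rests on a strong form of accessibility.

\begin{lemma} \label{sus}
    If $H^u(p) \ne H^u(q)$, then some unstable leaf meets both $\Ws(p)$ and
    $\Ws(q)$.
\end{lemma}

\begin{proof}
    Write $\psi = (H^u,H^s,\zeta)$. For fixed $\Delta \in \RR$, the functions
    \[
        \zeta(\phi^s_1 r) - \zeta(r) - H^u(r)
        \quad \text{and} \quad
        \zeta(\phi^u_\Delta r) - \zeta(r)
    \]
    of $r \in \Heis$ are the third coordinates of
    $\psi(r)\inv \psi(\phi^s_1 r)$ and $\psi(r)\inv \psi(\phi^u_\Delta r)$.
    They are $\Gamma$-invariant, hence bounded. Let $C$ bound the absolute
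    value of the first.

    Applying an iterate of $f$ and exchanging the points if needed, assume that
    $\Delta = H^u(q) - H^u(p)$ exceeds $2C$. Moving $q$ along its stable leaf,
    assume also that $H^s(q) = H^s(p)$. Then $\phi^s_t q$ and
    $\phi^u_\Delta \phi^s_t p$ have the same image under $H$ for all $t$. The
    continuous function
    \[
        g(t) = \zeta(\phi^s_t q) - \zeta(\phi^u_\Delta \phi^s_t p)
    \]
    satisfies $|g(n) - n\Delta| \le 2C|n| + C'$ for a constant $C'$ and all
    $n \in \ZZ$. It therefore takes both signs and vanishes at some $t$. Since
    $\psi$ is injective, $\phi^s_t q = \phi^u_\Delta \phi^s_t p$.
\end{proof}

\begin{prop} \label{unique}
    The map $H$ is constant along every $C^1$ curve tangent to $\Ec$.
\end{prop}

\begin{proof}
    By symmetry, it is enough to consider $H^u$. Suppose it takes different
    values at the ends of a curve $\sigma:[0,1] \to \Heis$ tangent to $\Ec$. By
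    Lemma \ref{sus}, the stable leaves of the two ends meet a common unstable
    leaf. Let $b$ be the value of $H^s$ on that leaf. For $r \in \Heis$, let
    $r'$ be the point of $\Ws(r)$ where $H^s = b$, and let $\rho(r)$ be the
    point of $\Wu(r')$ where $H^u = 0$.

    The continuous map $\rho \circ \sigma$ takes values in the line
    $H\inv(0,b)$ and agrees at $0$ and $1$, so it is not locally injective.
    Hence $\sigma$ has arbitrarily short subarcs $I$ whose endpoints $p,q$ are
    such that $p'$ and $q'$ lie on one unstable leaf. When $I$ is short,
    $H(p) - H(q)$ is small. In that case $p' \ne q'$, for otherwise $p$ and $q$
    would be joined both by a short center arc and by a short stable arc. We
    obtain a quadrilateral whose sides are $I$, an unstable arc $J$ from $p'$
    to $q'$ whose length tends to zero with that of $I$, and two stable sides,
    possibly degenerate, whose lengths are bounded independently of $I$.

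    Let $D = \sup \|Df\|$ and fix a small $\eps > 0$. Choose $N$ such that, for
    every $I$ and every $n \ge N$, the images of the stable sides under $f^n$
    are shorter than $\eps$. Then choose $I$ so that $f^n(I)$ and $f^n(J)$ are
    shorter than $\eps$ for $0 \le n \le N$. Since $J$ is unstable, there is a
    first $n > N$ at which one of these two arcs has length at least $\eps$.
    At that time all four sides have length at most $D\eps$.

    Take normal coordinates at a vertex of this last quadrilateral, and let
    $e^s,e^c,e^u$ be unit vectors spanning the bundles there. By uniform
    continuity of the splitting, a side of length $\ell$ tangent to $E^*$ has
    displacement $\pm \ell e^* + o(\eps)$. The four displacements add up to
    zero, and the three vectors are uniformly independent. So the center and
    unstable sides both have length $o(\eps)$, a contradiction when $\eps$ is
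    small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nildyn}]
    The three invariant foliations have been constructed. The center leaves
    are the fibers of the map $M \to \RR^2/\Lambda$ induced by $H = P\psi$,
    which is a circle bundle because $\psi$ is a homeomorphism.

    On a $C^1$ surface tangent to $\Ecs$, Peano's theorem gives a center curve
    and a stable curve through each point. By transversality, the center curve
    through a point meets the stable curve through any nearby point. Thus
    $H^u$ is locally constant on the surface, by Proposition \ref{unique} and
    Lemma \ref{leaves}. The lifted leaves of any foliation tangent to $\Ecs$
    therefore partition each level set of $H^u$ into open subsets. As the level
    sets are connected, they are the leaves. The same reasoning applies to
    $\Ecu$ with $H^s$, and to $\Ec$ with $H$.
\end{proof}

\appendix
\section{Semigroups in the Heisenberg lattice}\label{SectionSemigroups}

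Lemma \ref{halfplane} holds in a suitable form for all finitely generated
nilpotent groups; see \cite{Shafrir} and \cite[Proposition 19]{BCM}. The
computation below is the one used in \cite{Shafrir}.

\begin{proof}[Proof of Lemma \ref{halfplane}]
    Suppose there is no such functional. Then the convex cone generated by
    $P(S)$ is all of $\RR^2$. If $v \in P(S)$ is non-zero, $-v$ is a positive
    combination of one or two linearly independent elements of $P(S)$. The
    coefficients are rational, as all of these vectors lie in $\Lambda$. So
    $-mv \in P(S)$ for some integer $m \ge 1$, and
    $-v = -mv + (m-1)v$ belongs to $P(S)$.

    Take $\alpha,\beta \in S$ with linearly independent projections. By
    \eqref{commutator}, $\alpha\beta\alpha\inv\beta\inv = \tau^k$ with
    $k \ne 0$. By the last paragraph, $S$ contains elements
    $\bar\alpha = \alpha\inv \tau^i$ and $\bar\beta = \beta\inv \tau^j$. For
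    each $n \ge 1$, it then contains
    \[
        \alpha^n \beta^n \bar\alpha^n \bar\beta^n = \tau^{(i+j)n + kn^2}
        \quad \text{and} \quad
        \beta^n \alpha^n \bar\beta^n \bar\alpha^n = \tau^{(i+j)n - kn^2}.
    \]
    For large $n$ the exponents have opposite signs. A product of positive
    powers of these two elements is then equal to $1$, a contradiction.
\end{proof}

\end{document}
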